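\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newenvironment{proof}{\medskip\noindent{\bf Proof.}}{\hfill$\square$\medskip}

\def\As{{\cal A}}
\def\Bs{{\cal B}}
\def\Ds{{\cal D}}
\def\Fs{{\cal F}}
\def\Hs{{\cal H}}
\def\Js{{\cal J}}
\def\Ps{{\cal P}}
\def\Rs{{\cal R}}
\def\Ws{{\cal W}}
\def\Zs{{\cal Z}}
\def\Pid{{\cal P}_+^{\uparrow}}
\def\Lid{{\cal L}_+^{\uparrow}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}

\begin{document}
\title{Geometric Modular Action and the Stability of Vacuum Sectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Buchholz and Summers have decomposed any locally generated net on
Minkowski space which satisfies the condition of geometric modular action
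into irreducible sectors. We show that in almost every sector the
energy--momentum spectrum either lies in one of the two closed light cones or
is all of $\RR^4$, and that in the former case the modular groups of the
wedge algebras are the boosts. Modular stability, previously a separate
assumption, therefore holds in a sector if and only if some point is missing
from its spectrum. The proof rests on a Bisognano--Wichmann theorem which
presupposes neither fields, nor particles, nor duality: for compactly
localized operators and positive energy, reflection positivity across the
edge of a wedge determines the modular objects. In the remaining sectors the
wedge algebras are shown to be of type III.
\end{abstract}

\section{Introduction}

Modular theory attaches two objects to the vacuum and the algebra of a wedge,
a conjugation and a one-parameter group. For finite-component Wightman
fields, Bisognano and Wichmann \cite{BiWi} identified the first with the
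reflection through the edge of the wedge and the second with the boosts. In
the algebraic setting neither identification follows from the standard
axioms, and each has been adopted as a principle in its own right
\cite{GuLo,Ku,BDFS}. The condition of geometric modular action (CGMA) of
\cite{BDFS} concerns only the conjugations. It yields a representation of the
Poincar\'e group, but not the positivity of the energy.

Buchholz and Summers \cite{BS} proved that a net satisfying the CGMA
decomposes into irreducible sectors, each with a unique vacuum and each again
satisfying the CGMA. To identify the modular groups in these sectors, and to
conclude that the wedge algebras are factors of type III$_1$, they also
assumed the Modular Stability Condition. This requires the modular unitaries
to be products of modular conjugations, and it forces the energy to have a
definite sign \cite{BDFS}. One would like to know which sectors have this
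property. In particular, does it demand anything beyond a definite sign of
the energy?

We shall show that it does not, and that it can fail in a sector only if
every point of $\RR^4$ belongs to the spectrum. The commutation relations of
the modular group with the translations are known from Borchers' theorem
\cite{Bo1}. The new step is to obtain the corresponding relations for the
null rotations. These move any compact subset of a wedge out of the wedge,
but a lightlike translation which is quadratic in the group parameter moves
it back, and this can be exploited by means of a Gaussian integral.

The assumptions and the results we need from \cite{BS} are collected in
Section 2. In Section 3 we prove the Bisognano--Wichmann theorem, in a form
which uses only a positivity property of the reflections. In Section 4 we
classify the sectors and show that the wedge algebras are always of type III.
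Section 5 states what is left open. The Appendix contains examples which
delimit the hypotheses.

\section{Modular action and local operators}

Let $\Ws$ be the set of open wedges in four-dimensional Minkowski space, $W'$
the causal complement of $W\in\Ws$, and $\lambda_W\in\Ps_+$ the reflection
through its edge. With $x_\pm=x_1\pm x_0$, our reference wedge is
$$W_R=\{x\in\RR^4\mid x_+>0,\ x_->0\}\,.$$
Its boosts $\lambda_{W_R}(t)$ act by $x_\pm\mapsto e^{\mp t}x_\pm$, and
$\lambda_W(t)$ is defined for the other wedges by conjugation in $\Pid$. The
closed forward and backward light cones are denoted by $\overline V_\pm$.

We consider von Neumann algebras $\Rs(W)$, $W\in\Ws$, on a separable Hilbert
space $\Hs$ and a unit vector $\Omega_0$. The \emph{standing assumptions} are
those of \cite{BS}:
\begin{enumerate}
\item[(a)] The map $W\mapsto\Rs(W)$ is injective and preserves inclusions.
\item[(b)] Each $\Rs(W)$ has $\Omega_0$ as a cyclic and separating vector.
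The modular objects are denoted by $J_W$ and $\Delta_W$.
\item[(c)] $J_{W_0}\Rs(W)J_{W_0}=\Rs(\lambda_{W_0}W)$ for all $W_0,W\in\Ws$.
\end{enumerate}
They also include the requirements that the wedge algebras are abelian in no
subrepresentation and that the net is locally generated. The latter means
that $\Rs(W)$ is generated by the algebras
\begin{equation}\label{local}
\Rs(K)=\bigcap_{W_1\supset K}\Rs(W_1)\,,\qquad K\subset W\ \mbox{compact}\,.
\end{equation}
Elements of the algebras $\Rs(K)$ will be called local operators. We write
$\Rs$ for the algebra generated by all $\Rs(W)$, $\Zs$ for its center, and
$\Zs(W)$ for the center of $\Rs(W)$. The Modular Stability Condition, which
is \emph{not} assumed, reads:
\begin{enumerate}
\item[(d)] All $\Delta_W^{it}$ belong to the group $\Js$ generated by the
conjugations $J_{W_1}$, $W_1\in\Ws$.
\end{enumerate}

We shall use the following consequences of the standing assumptions.
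\begin{enumerate}
\item[(I)] There is a continuous (anti)unitary representation $U$ of $\Ps_+$
which fixes $\Omega_0$, acts covariantly on the net and satisfies
$U(\lambda_W)=J_W$. Thus $\Js=U(\Ps_+)$ \cite{BDFS,BS3}.
\item[(II)] One has $\Rs'=\Zs\subset\Zs(W)$. Every nonzero projection
$Z\in\Zs$ reduces $U$ and the modular objects, and the restriction of the net
to $Z\Hs$ satisfies the standing assumptions
\cite[Props.\ 2.1, 3.1, A.1]{BS}.
\item[(III)] Under the central decomposition
$\Hs=\int_S^\oplus\Hs(\zeta)\,d\nu(\zeta)$ of $\Rs$, the net, the vector
$\Omega_0$, the modular objects and $U$ decompose. In $\nu$-almost every
sector the net is irreducible, (a)--(c) and (I) hold, and the
translation-invariant vectors are the multiples of $\Omega_0(\zeta)$
\cite[Thms.\ 3.4, 4.4]{BS}.
\item[(IV)] If $\Delta_W^{it}=U(\lambda_W(2\pi t))$ for all $W$ and $t$, then
$\Zs(W)=\Zs$, the same relation holds in $\nu$-almost every sector, and
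there the wedge algebras are factors of type III$_1$ \cite[Thm.\ 4.5]{BS}.
\end{enumerate}

Let $E_0$ be the projection onto the translation-invariant vectors. We record
two familiar facts in the form needed in Section 4.

\begin{lemma}\label{invariant}
{\rm (1)} In a continuous unitary representation of $\Pid$ on a separable
Hilbert space, a vector which is invariant under the translations along one
line $\RR e$, $e\neq0$, is invariant under all translations.

\noindent {\rm (2)} Under the standing assumptions, if $A\in\Rs(W)$ and
$A\Omega_0\in E_0\Hs$, then $A\in\Zs$.
\end{lemma}

\begin{proof}
For $p\neq0$ the set $\{\Lambda\in\Lid\mid p\cdot\Lambda e=0\}$ has Haar
measure zero. Apply Fubini's theorem to the spectral measures of the vectors
of an orthonormal basis. It follows that the spectral projection of
$\{p\neq0\mid p\cdot\Lambda e=0\}$ vanishes for almost all $\Lambda$. By
covariance it vanishes for $\Lambda=1$, which proves (1).

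For (2), set $A(x)=U(x)AU(x)^{-1}$. If $W+x\subset W$, then $A(x)=A$, because
$\Omega_0$ is separating for $\Rs(W)$. Such $x$ generate $\RR^4$, so $A$
belongs to every $\Rs(W+x)$. It therefore commutes with all local operators
and lies in $\Rs'=\Zs$.
\end{proof}

\section{Reflection positivity and modular covariance}

We begin with three statements about operators in a Hilbert space. The first
uses the iterated Schwarz inequality of Osterwalder and Schrader \cite{OS}.

\begin{lemma}\label{friedrichs}
Let $P$ be self-adjoint and let $T_0$ be a positive symmetric operator with
dense domain $\Ds$ and dense range. Suppose that $e^{isP}\Ds\subset\Ds$ and
$T_0e^{isP}\xi=e^{-isP}T_0\xi$ for $s\geq0$, $\xi\in\Ds$. Then the Friedrichs
extension of $T_0$, which we write as $\Delta^{1/2}$, is injective and
satisfies
\begin{equation}\label{half}
\Delta^{1/2}e^{isP}\supset e^{-isP}\Delta^{1/2}\,,\qquad s\geq0\,.
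\end{equation}
\end{lemma}

\begin{proof}
Injectivity follows from the density of the range. For $\xi\in\Ds$ the
function $f(s)=\langle\xi,e^{-isP}\Delta^{1/2}\xi\rangle$ is bounded, and
\begin{equation}\label{kernel}
f(s+s')=\langle\Delta^{1/4}e^{isP}\xi,\Delta^{1/4}e^{is'P}\xi\rangle\,,
\qquad s,s'\geq0\,.
\end{equation}
Hence $0\leq f(s)\leq f(0)^{1/2}f(2s)^{1/2}$, and iteration gives
$f(s)\leq f(0)$. On $\Ds$ the operator $e^{isP}$ is thus contractive and
symmetric for the form
$\langle\Delta^{1/4}\,\cdot\,,\Delta^{1/4}\,\cdot\,\rangle$. Since $\Ds$ is a
core for $\Delta^{1/4}$, $e^{isP}$ leaves $D(\Delta^{1/4})$ invariant and has
the same properties there. For $\xi\in D(\Delta^{1/2})$ and
$\eta\in D(\Delta^{1/4})$ one obtains
$$\langle\Delta^{1/4}\eta,\Delta^{1/4}e^{isP}\xi\rangle
=\langle\Delta^{1/4}e^{isP}\eta,\Delta^{1/4}\xi\rangle
=\langle\eta,e^{-isP}\Delta^{1/2}\xi\rangle\,,$$
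which is (\ref{half}).
\end{proof}

The second is a version of Borchers' theorem \cite{Bo1}, and we follow
Florig's proof \cite{Fl}.

\begin{lemma}\label{borchers}
Let $P\geq0$ and $\Delta\geq0$ be self-adjoint, let $\Delta$ be injective,
and assume (\ref{half}). Then
$\Delta^{it}P\Delta^{-it}=e^{-2\pi t}P$ for $t\in\RR$. If, moreover, $P$ is
injective, then
\begin{equation}\label{calculus}
\Delta^\alpha f(P)\supset f(e^{2\pi i\alpha}P)\,\Delta^\alpha\,,\qquad
0\leq\alpha\leq1/2\,,
\end{equation}
for every bounded analytic function $f$ on the upper half plane which extends
continuously to $\RR\setminus\{0\}$.
\end{lemma}

\begin{proof}
For $\xi\in D(\Delta^{1/2})$, $\eta\in D(\Delta^{-1/2})$ and $s\geq0$, the
function
$$h(z)=\langle\Delta^{-i\bar z}\eta,\ \exp(ise^{2\pi z}P)\,
\Delta^{-iz}\xi\rangle$$
is bounded and continuous on the strip $0\leq{\rm Im}\,z\leq1/2$ and analytic
in its interior. By (\ref{half}), $h(t+i/2)=h(t)$ for real $t$. So $h$
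extends to a bounded entire function and is constant, which proves the first
assertion. Consequently
$\Delta^{-it}f(P)\xi=f(e^{2\pi t}P)\Delta^{-it}\xi$. If
$\xi\in D(\Delta^\alpha)$, the right-hand side has a bounded continuous
extension to $0\leq{\rm Im}\,t\leq\alpha$ which is analytic in the interior.
This gives (\ref{calculus}).
\end{proof}

The third statement is the main step. In the application $N$ generates null
rotations. It is not semibounded, and the group it generates does not map the
wedge algebra into itself.

\begin{prop}\label{null}
Let $P\geq0$ and $\Delta\geq0$ be self-adjoint, let $\Delta$ be injective,
and assume (\ref{half}). Let $N$ be a self-adjoint operator commuting
strongly with $P$. Suppose that $\Delta^{1/4}$ has a core $\Ds$ with the
following property: for each $\xi\in\Ds$ and all sufficiently large $c>0$,
the vectors $e^{i(cb^2P+bN)}\xi$, $b\in\RR$, lie in $D(\Delta^{1/2})$, and
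\begin{equation}\label{parabola}
\Delta^{1/2}e^{i(cb^2P+bN)}\xi=e^{-i(cb^2P+bN)}\Delta^{1/2}\xi\,.
\end{equation}
Then $\Delta^{it}N\Delta^{-it}=e^{-2\pi t}N$ for all $t\in\RR$.
\end{prop}

\begin{proof}
The kernel of $P$ reduces $N$ and, by Lemma \ref{borchers}, also $\Delta$.
The hypotheses pass to this kernel and to its orthogonal complement, so we
may treat the two separately.

Suppose that $P=0$. For $\xi\in\Ds$ put
$f(b)=\langle\xi,e^{-ibN}\Delta^{1/2}\xi\rangle$. By (\ref{parabola}),
$f(b+b')=\langle\Delta^{1/4}e^{ibN}\xi,\Delta^{1/4}e^{ib'N}\xi\rangle$ for
all real $b,b'$. Thus $f$ is real and
$$f(2b)+f(2b')-2f(b+b')=\|\Delta^{1/4}(e^{ibN}-e^{ib'N})\xi\|^2\geq0\,.$$
Being convex and bounded on $\RR$, $f$ is constant. Hence $e^{ibN}\xi=\xi$,
so that $N=0$.

Now let $P$ be injective, and define $Q=1/P$ and $X=N/P$ by the joint
functional calculus. In view of Lemma \ref{borchers}, it suffices to show
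that $V=e^{iqX}$ commutes with $\Delta$ for every $q\in\RR$.

Fix $\xi\in\Ds$ and $c$ as in (\ref{parabola}). Call a bounded Borel function
$F$ on $(\RR\setminus\{0\})\times\RR$ admissible if the pair
$$\big(F(P,N)\xi\,,\ F(-P,-N)\Delta^{1/2}\xi\big)$$
belongs to the graph of $\Delta^{1/2}$. The graph is closed, so admissibility
is preserved by bounded pointwise limits. It is also preserved on multiplying
$F(p,n)$ by a function $f(p)$ as in (\ref{calculus}). Integrating
(\ref{parabola}), we see that for $\varepsilon>0$ the function
$$\int_\RR e^{-\varepsilon b^2-2icqb}\,e^{i(cb^2p+bn)}\,db
=\Big(\frac{\pi}{\varepsilon-icp}\Big)^{1/2}
\exp\Big(-\frac{(n-2cq)^2}{4(\varepsilon-icp)}\Big)$$
is admissible. Multiply it by
$\pi^{-1/2}(\varepsilon-icp)^{1/2}(1-i\varepsilon p)^{-1}$, which is bounded
and analytic in the upper half plane. The product has modulus at most $1$.
Its limit as $\varepsilon\to0$,
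$$\exp\Big(-i\,\frac{(n-2cq)^2}{4cp}\Big)
=e^{-icq^2/p}\;e^{iqn/p}\;e^{-in^2/(4cp)}\,,$$
is therefore admissible. Set
$$\psi=e^{-iN^2/(4cP)}\xi\,,\qquad a=cq^2\,,\qquad\phi=e^{-iaQ}V\psi\,.$$
Using the result first with $q=0$ and then with the given $q$, we find that
$\psi,\phi\in D(\Delta^{1/2})$ and
\begin{equation}\label{fresnel}
\Delta^{1/2}\psi=e^{iN^2/(4cP)}\Delta^{1/2}\xi\,,\qquad
\Delta^{1/2}\phi=e^{iaQ}V\Delta^{1/2}\psi\,.
\end{equation}

We next remove the factor $e^{-iaQ}$. For $s\geq0$, relation
(\ref{calculus}) with $f(p)=e^{-is/p}$ gives
$\Delta^{1/4}e^{-isQ}\supset e^{-sQ}\Delta^{1/4}$ and
$\Delta^{1/2}e^{-isQ}\supset e^{isQ}\Delta^{1/2}$. Since $V$ is unitary and
commutes with $Q$, (\ref{fresnel}) yields
\begin{align*}
\|e^{-sQ}\Delta^{1/4}\phi\|^2
&=\langle e^{-isQ}\phi,e^{isQ}\Delta^{1/2}\phi\rangle\\
&=\langle e^{-i(s+a)Q}\psi,e^{i(s+a)Q}\Delta^{1/2}\psi\rangle
=\|e^{-(s+a)Q}\Delta^{1/4}\psi\|^2\,.
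\end{align*}
A finite measure on $[0,\infty)$ is determined by its Laplace transform. So
$Q$ has the same spectral measure in the vectors $\Delta^{1/4}\phi$ and
$e^{-aQ}\Delta^{1/4}\psi$. It follows that $\chi=e^{aQ}\Delta^{1/4}\phi$
exists and that $\|\chi\|=\|\Delta^{1/4}\psi\|$. For
$\eta\in D(\Delta^{1/4})$ and $s\geq a$ we have
$$\langle\Delta^{1/4}\eta,e^{-isQ}V\psi\rangle
=\langle\eta,\Delta^{1/4}e^{-i(s-a)Q}\phi\rangle
=\langle\eta,e^{-sQ}\chi\rangle\,.$$
Because $Q$ is positive, the first and the last expression extend
continuously to the quadrant ${\rm Re}\,s\geq0$, ${\rm Im}\,s\leq0$ and are
analytic in its interior. They agree on a boundary interval, hence
everywhere, and in particular at $s=0$. Thus $V\psi\in D(\Delta^{1/4})$ and
$\Delta^{1/4}V\psi=\chi$, so that
$$\|\Delta^{1/4}V\psi\|=\|\Delta^{1/4}\psi\|\,.$$

Finally let $c\to\infty$. Then $\psi\to\xi$ and, by (\ref{fresnel}),
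$\Delta^{1/2}\psi\to\Delta^{1/2}\xi$. As closed forms are lower
semicontinuous, $V\xi\in D(\Delta^{1/4})$ and
$\|\Delta^{1/4}V\xi\|\leq\|\Delta^{1/4}\xi\|$. This extends from the core
$\Ds$ to all $\xi\in D(\Delta^{1/4})$, and the same is true of
$V^{-1}=e^{-iqX}$. Hence $V$ preserves the quadratic form of $\Delta^{1/2}$
and commutes with $\Delta$.
\end{proof}

We can now prove the Bisognano--Wichmann theorem announced in the
introduction. The standing assumptions are not used in it, and neither is
locality.

\begin{theorem}\label{bw}
Let $U$ be a continuous representation of $\Ps_+$, unitary on $\Pid$ and
antiunitary elsewhere, with spectrum in $\overline V_+$ and an invariant unit
vector $\Omega_0$. Let $K\mapsto\As(K)$ be an isotonous, $U(\Ps_+)$-covariant
family of unital $*$-subalgebras of $\Bs(\Hs)$, indexed by the compact
subsets of $\RR^4$, whose union has $\Omega_0$ as a cyclic vector. Suppose
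that
\begin{equation}\label{rp}
\langle\Omega_0,A\,U(\lambda_W)A\,\Omega_0\rangle\geq0\,,\qquad
A\in\As(K)\,,\quad K\subset W\in\Ws\,.
\end{equation}
Then $\Omega_0$ is cyclic and separating for
$\As(W)=\big(\bigcup_{K\subset W}\As(K)\big)''$, with modular conjugation
$U(\lambda_W)$ and modular unitaries $U(\lambda_W(2\pi t))$. In particular,
$\As(W)'=\As(W')$.
\end{theorem}

\begin{proof}
We may take $W=W_R$. Write $\lambda=\lambda_W$, $J=U(\lambda)$ and
$\delta^{it}=U(\lambda_W(2\pi t))$, and let
$\Ds=\bigcup_{K\subset W}\As(K)\Omega_0$. This subspace is dense by the
Reeh--Schlieder argument. Indeed, if $\eta\perp\Ds$ and $A$ lies in any
$\As(K)$, then $\langle\eta,U(x)A\Omega_0\rangle$ vanishes for $x$ in an open
set, hence for all $x$ by the spectrum condition.

By (\ref{rp}), the sesquilinear form
$(B,A)\mapsto\langle B\Omega_0,JA^*\Omega_0\rangle$ on
$\bigcup_{K\subset W}\As(K)$ is positive and therefore hermitian. It follows
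that
$$T_0A\Omega_0=JA^*\Omega_0$$
is a well-defined positive symmetric operator on $\Ds$, with dense range
$J\Ds$. If $\xi\in\As(K)\Omega_0$ and $g\in\Ps_+$, and if both $K$ and $gK$
lie in $W$, then
\begin{equation}\label{twist}
T_0U(g)\xi=U(\lambda g\lambda)T_0\xi\,.
\end{equation}

Let $e^{isP}$ implement the translation $x_+\mapsto x_++s$, so that $P\geq0$.
Let $e^{ibN}$ implement the null rotation
$$(x_+,x_-,x_2,x_3)\mapsto(x_+-2bx_2-b^2x_-\,,\ x_-\,,\ x_2+bx_-\,,\ x_3)\,.$$
These two one-parameter groups commute, and conjugation by $\lambda$ inverts
both. By (\ref{twist}), Lemma \ref{friedrichs} applies. Let $\Delta^{1/2}$ be
the Friedrichs extension of $T_0$, so that $\Ds$ is a core for
$\Delta^{1/4}$. If $K\subset W$ is compact and
$c>\max_{x\in K}(x_-+x_2^2/x_+)$, then
$$x_+-2bx_2-b^2x_-+cb^2>0\,,\qquad x\in K\,,\ b\in\RR\,.$$
So the transformation implemented by $e^{i(cb^2P+bN)}$ maps $K$ into $W$, and
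(\ref{twist}) gives (\ref{parabola}). Proposition \ref{null} now shows that
$$\Delta^{it}N\Delta^{-it}=e^{-2\pi t}N=\delta^{it}N\delta^{-it}\,.$$

Let $\rho$ be the rotation by $\pi$ about the $x_3$-axis. The boosts of $W$,
the rotations about the $x_1$-axis and the reflection $\rho\lambda$ preserve
$W$ and commute with $\lambda$. By (\ref{twist}) their representatives
commute with $T_0$, hence with $\Delta$. In particular,
$\Gamma^{it}=\Delta^{it}\delta^{-it}$ is a one-parameter group. It commutes
with $e^{ibN}$ and with the rotations about the $x_1$-axis, and thus with all
null rotations fixing the $x_+$-axis. Conjugation by the antiunitary
$U(\rho\lambda)$ sends $\Gamma^{it}$ to $\Gamma^{-it}$, and $\rho\lambda$
interchanges $x_+$ and $x_-$. So $\Gamma^{it}$ also commutes with the null
rotations fixing the $x_-$-axis. These two subgroups are the images of the
upper and lower unipotent subgroups of $SL(2,\CC)$ and generate $\Lid$. Hence
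$\Gamma$ commutes with the involution $R=U(\rho)$.

In the joint functional calculus of $\Gamma$ and $\delta$ we therefore have
$\Delta=\Gamma\delta$ and $R\Delta R=\Gamma\delta^{-1}$. For
$\xi=A\Omega_0\in\Ds$, on the other hand, the vector
$RT_0\xi=U(\rho\lambda)A^*\Omega_0$ lies in $\Ds$, and (\ref{twist}) gives
$T_0RT_0\xi=R\xi$. Thus
$$\Gamma\xi=(R\Delta^{1/2}R)\,\Delta^{1/2}\xi=\xi\,.$$
Since $\Ds$ is dense, $\Gamma=1$ and $T_0\subset\delta^{1/2}$.

The dense subspace $\Ds\subset D(\delta^{1/2})$ is invariant under
$\delta^{it}$, so it is a core for $\delta^{1/2}$. By strong-$*$ density, the
relation $J\delta^{1/2}A\Omega_0=A^*\Omega_0$ extends to all $A\in\As(W)$. If
$A\Omega_0=0$, it gives $A^*B^*\Omega_0=0$ for all $B\in\As(W)$, so that
$A=0$. Thus $\Omega_0$ is cyclic and separating, and $J\delta^{1/2}$ is the
polar decomposition of the Tomita operator. Finally,
$\As(W)'=J\As(W)J=\As(W')$.
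\end{proof}

Every modular conjugation satisfies (\ref{rp}), so this inequality is also
necessary for the conclusion. For nets satisfying the CGMA we obtain the
following result, in which the implication from (3) to (1) is due to
\cite{BDFS}.

\begin{cor}\label{stability}
Under the standing assumptions, the following are equivalent.
\begin{enumerate}
\item[\rm(1)] The spectrum of $U(\RR^4)$ lies in $\overline V_+$ or in
$\overline V_-$.
\item[\rm(2)] With a fixed sign, $\Delta_W^{it}=U(\lambda_W(\pm2\pi t))$ for
all $W\in\Ws$ and $t\in\RR$.
\item[\rm(3)] The Modular Stability Condition holds.
\end{enumerate}
The sign in {\rm(2)} is that of the cone in {\rm(1)}.
\end{cor}

\begin{proof}
If the spectrum lies in $\overline V_+$, apply Theorem \ref{bw} to the
algebras (\ref{local}). If it lies in $\overline V_-$, do the same for the
reflected net $W\mapsto\Rs(-W)$, whose representation is
$(x,\Lambda)\mapsto U(-x,\Lambda)$. This proves (2), and (2) implies (3) by
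(I).

Assume (3), and let $W=W_R$ and $P$ be as in the preceding proof. Then
$\Delta_W^{it}$ represents an element of $\Pid$, which preserves $W$ by (a).
Hence $\Delta_W^{it}P\Delta_W^{-it}=c_tP$ with $c_t>0$, and $\Delta_W$ is
reduced by the spectral subspaces on which $P>0$ and $P<0$. Isotony and (I)
imply (\ref{half}) for $\Delta_W$ and $P$, and so also for $\Delta_W^{-1}$
and $-P$. By Lemma \ref{borchers}, $c_t=e^{-2\pi t}$ if the first subspace is
nonzero, and $c_t=e^{2\pi t}$ if the second is. So $P$ has a definite sign,
and Lorentz invariance of the spectrum gives (1). Note that this last
argument uses only (a)--(c) and (I).
\end{proof}

Guido and Longo \cite{GuLo} showed that geometric action of the modular
groups entails that of the conjugations. Corollary \ref{stability} is the
converse for positive energy. The closest earlier statement is in a preprint
of Davidson \cite[Thm.\ 7]{Da}, where the two properties are asserted to be
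equivalent with no spectral hypothesis. In that generality the assertion is
contradicted by an example from \cite{BDFS}, recalled in the Appendix. Gaier
and Yngvason \cite{GaYn} related the CGMA to wedge duality and Lorentz
covariance for generalized free fields, and Borchers \cite{Bo2} characterized
the Bisognano--Wichmann property by wedge duality together with a reality
condition on the analytically continued boosts. Other derivations rely on
scattering theory \cite{Mu,DyMo}, on restrictions on the representation $U$
\cite{Mo}, or on larger symmetry groups with more positive generators, such
as the conformal group \cite{BGL,MNO}. Inequality (\ref{rp}) has been studied
for Wightman functions by Casini \cite{Ca} under the name of wedge reflection
positivity.

\section{Spectrum and decomposition}

We now impose the standing assumptions and no condition on the spectrum. The
classical argument for the additivity of the spectrum, cf.\ \cite{Haag}, does
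not depend on the positivity of the energy, and it leaves only three
possibilities in a sector.

\begin{lemma}\label{three}
Suppose that a net satisfies {\rm(a)--(c)} and {\rm(I)} and that
$E_0\Hs=\CC\Omega_0$. Then the spectrum $\Sigma$ of $U(\RR^4)$ satisfies
exactly one of the relations $\Sigma\subset\overline V_+$,
$\Sigma\subset\overline V_-$, $\Sigma=\RR^4$.
\end{lemma}

\begin{proof}
Let $p,p'\in\Sigma$. Since $\Omega_0$ is cyclic for each wedge algebra, one
can smear elements of $\Rs(W_R')$ and $\Rs(W_R)$ with Schwartz functions to
obtain operators $A$ and $B$ which do not annihilate $\Omega_0$ and whose
energy--momentum transfers lie in prescribed neighborhoods of $p$ and $p'$.
These operators are norm limits of operators localized in translates of
$W_R'$ and $W_R$, respectively. With $e=(0,1,0,0)$, the commutator
$[A^*A,B(se)]$ therefore tends to zero in norm as $s\to\infty$, and
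$$\|AB(se)\Omega_0\|^2-\langle U(se)B^*B\Omega_0,A^*A\Omega_0\rangle
\longrightarrow0\,.$$
By Lemma \ref{invariant} and the mean ergodic theorem, the second term has
the mean value $\|A\Omega_0\|^2\|B\Omega_0\|^2>0$. So
$AB(se)\Omega_0\neq0$ for some $s$. As $\Sigma$ is closed, $p+p'\in\Sigma$.

Suppose that $\Sigma$ lies in neither cone. Then it contains a spacelike
vector, or else nonzero vectors $p\in\overline V_+$ and
$p'\in\overline V_-$. In the latter case $(p+\Lambda p')^2$ is unbounded
below as $\Lambda$ runs through $\Lid$, so again $\Sigma$ contains a
spacelike vector. Thus $\Sigma$ contains a one-sheeted hyperboloid $H$. Since
$H=-H$, the semigroup generated by $H$ is a group, and since $H+H$ has
interior points, this group is $\RR^4$. Finally, $\Sigma=\{0\}$ is excluded
by (a).
\end{proof}

Together with the results of Section 3, this sharpens the decomposition
theorem of \cite{BS} as follows.

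\begin{theorem}\label{main}
Under the standing assumptions there are unique projections
$Z_+,Z_-,Z_*\in\Zs$ with sum $1$, corresponding to a partition
$S=S_+\cup S_-\cup S_*$, such that the following hold.
\begin{enumerate}
\item[\rm(1)] On $Z_\pm\Hs$ the spectrum lies in $\overline V_\pm$, and
$$\Delta_W^{it}Z_\pm=U(\lambda_W(\pm2\pi t))Z_\pm\,,\qquad
\Zs(W)Z_\pm=\Zs Z_\pm\,,$$
for all $W\in\Ws$ and $t\in\RR$. For $\nu$-almost all $\zeta\in S_\pm$ the
Modular Stability Condition holds and every $\Rs(W)(\zeta)$ is a factor of
type III$_1$.
\item[\rm(2)] For $\nu$-almost all $\zeta\in S_*$ the spectrum is $\RR^4$ and
the Modular Stability Condition fails.
\end{enumerate}
\end{theorem}

\begin{proof}
Discard the null set on which (III) fails. Let $S_\pm$ be the set of $\zeta$
for which the spectrum of $U(\RR^4)(\zeta)$ lies in $\overline V_\pm$. These
sets are measurable, since each is defined by the vanishing of countably many
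operators $\int f(x)U(x)(\zeta)\,dx$. By Lemma \ref{three} they are disjoint,
and on the complement $S_*$ of their union the spectrum is $\RR^4$. Let
$Z_\pm$ and $Z_*$ be the corresponding projections in $\Zs$. The spectral
properties in (1) and (2) determine them uniquely.

If $Z_\pm\neq0$, then by (II) Corollary \ref{stability} applies to the net on
$Z_\pm\Hs$ and identifies the modular unitaries. The other assertions of (1)
follow from (IV), which in the case of $Z_-$ is applied to the reflected net.
In the sectors belonging to $S_*$, condition (d) fails by the last part of
the proof of Corollary \ref{stability}.
\end{proof}

An internal symmetry which fixes $\Omega_0$ commutes with $U$
\cite[Thm.\ 2.2]{BS} and normalizes $\Zs$. It therefore commutes with
$Z_\pm$, the largest central projection on which the spectrum lies in
$\overline V_\pm$. So a spontaneously broken symmetry can only connect
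sectors of the same class.

It remains to consider $Z_*$. Results on the type of the wedge algebras such
as (IV) or those of \cite{MoNe} presuppose positivity of the energy or
geometric action of the modular groups, and neither is available here. One
can, however, use the asymptotic abelianness of the translations along the
edge, in the spirit of \cite{St}. As before, $P$ denotes the generator of the
translations of $x_+$.

\begin{prop}\label{type}
Under the standing assumptions, every $\Rs(W)$ is of type III. If
$A\in\Zs(W_R)$ and $A\Omega_0\in D(|P|^{1/2})$, then $A\in\Zs$.
\end{prop}

\begin{proof}
Let $W=W_R$, let $e\neq0$ be parallel to its edge, and let $C$ be the largest
projection in $\Zs(W)$ for which $C\Rs(W)$ is semifinite. It is invariant
under all automorphisms of $\Rs(W)$, so it commutes with $U(\RR e)$. By Lemma
\ref{invariant}, $C\in\Zs$. If $C\neq0$, we may pass to $C\Hs$ and assume
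that $\Rs(W)$ is semifinite.

For given $t$, the modular automorphism $\sigma_t$ is then implemented by a
unitary $Y\in\Rs(W)$ which commutes with $\Delta_W$
\cite[Thm.\ VIII.3.14]{Ta}. Since $U(se)$ commutes with $\Delta_W$, the same
is true of $Y_s=Y(se)$. The unitary $J_WY_s^*J_W\in\Rs(W)'$ maps $\Omega_0$
to $Y_s\Omega_0$, whence
$$\|(\sigma_t(A)-A)\Omega_0\|=\|[Y_s,A]\Omega_0\|\,,\qquad A\in\Rs(W)\,.$$
Let $A,B\in\Rs(W)$ be local operators with $\|B\|\leq1$, and let
$A'\in\Rs(W)'$. For large $s$ one has $[B(se),A]=0$, so the right-hand side
equals $\|[Y_s-B(se),A]\Omega_0\|$. This is at most
$$2\,\|(A-A')\Omega_0\|+(\|A'\|+\|A\|)\,\|(Y-B)\Omega_0\|\,.$$
Choosing first $A'$ and then, by Kaplansky's theorem, $B$, one makes this
bound arbitrarily small. Hence $\sigma_t$ is trivial and $\Delta_W=1$.
Relation (\ref{half}), which holds for $\Delta_W$, now gives $P=0$. By Lemma
\ref{invariant}, $\Rs(W)\subset\Zs$ is abelian, contrary to the standing
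assumptions. So $C=0$.

If $A\in\Zs(W)$, then $\xi=A\Omega_0$ is fixed by $\Delta_W$. The function
$f(s)=\langle\xi,e^{-isP}\xi\rangle$ then satisfies (\ref{kernel}) with
$\Delta=\Delta_W$, so it is real and convex on $[0,\infty)$. If
$\xi\in D(|P|^{1/2})$, the derivative $f'(0)$ exists and is purely imaginary,
hence zero. As $f\leq f(0)$, $f$ is constant. Thus $P\xi=0$, and $A\in\Zs$ by
Lemma \ref{invariant}.
\end{proof}

\section{Final comments}

The Modular Stability Condition was proposed in \cite{BDFS} as a substitute
for the spectrum condition on space--times without translations. A substitute
should select the same states as the original wherever both make sense.
Corollary \ref{stability} shows that it does so for locally generated nets on
Minkowski space, up to the time orientation, to which the CGMA is
insensitive.

The spectral hypothesis cannot be weakened further, since by Theorem
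\ref{main} a single point outside the spectrum of a sector is both necessary
and sufficient. Local generation can be weakened. Once $U$ is given and has
positive energy, Theorem \ref{bw} needs only that $\Omega_0$ be cyclic for
the local operators. The algebras they generate then satisfy wedge duality
and must coincide with the $\Rs(W)$. Compactness of the localization regions
is essential, however, as the Appendix shows.

One question is not settled here. We do not know whether the wedge algebras
in the sectors with spectrum $\RR^4$ must be factors, or whether they must be
of type III$_1$. Proposition \ref{type} shows only that they are of type III
and that any additional central element creates a vector of infinite mean
$|P|$ from the vacuum.

\appendix
\section{Examples}

The following tensor product constructions go back to
\cite[Sect.\ 5]{BDFS}. Let $\Fs$ be the net of the free massive scalar field
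and $U_F$ its representation of $\Ps_+$. In both examples $\Omega_0$ is the
product of the two Fock vacua.

The net $\Rs(W)=\Fs(W)\otimes\Fs(-W)$ is irreducible and satisfies the
standing assumptions, with
$U(x,\Lambda)=U_F(x,\Lambda)\otimes U_F(-x,\Lambda)$. Its spectrum meets the
interiors of both light cones, so $Z_*=1$. The modular group of $W_R$ boosts
the two factors in opposite directions and does not act geometrically on the
net. The factors themselves have $Z_+=1$ and $Z_-=1$, respectively. Thus all
three classes in Theorem \ref{main} occur.

Next, let $W^0$ be the translate of $W$ whose edge contains the origin, and
set
$$\Rs(W)=\Fs(W)\otimes\Fs(-W^0)\,,\qquad
U(x,\Lambda)=U_F(x,\Lambda)\otimes U_F(0,\Lambda)\,.$$
Nested wedges have the same $W^0$, and $-W^0=(W^0)'$. By \cite{BiWi},
conditions (a)--(c) and (I) therefore hold, and the spectrum lies in
$\overline V_+$. If $C$ is an open spacelike cone with apex at the origin,
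every wedge containing $x+C$ has an algebra containing
$\Fs(x+C)\otimes\Fs(-C)$. So the net is generated by algebras localized in
spacelike cones, and $\Omega_0$ is cyclic for each of these. Nevertheless,
$$\Delta_{W_R}^{it}=U_F(\lambda_{W_R}(2\pi t))\otimes
U_F(\lambda_{W_R}(-2\pi t))$$
does not belong to $U(\Ps_+)$ for $t\neq0$, because $U_F$ is faithful. Hence
compact regions cannot be replaced by spacelike cones in Theorem \ref{bw} or
in Corollary \ref{stability}.

\end{document}
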